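\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\le{\leqslant}
\def\ge{\geqslant}
\let\eps=\varepsilon
\def\calG{\mathcal{G}}
\def\calI{\mathcal{I}}
\def\calN{\mathcal{N}}
\def\dvec{\boldsymbol{d}}
\def\E{\operatorname{\mathbb{E}}}
\def\Var{\operatorname{Var}}
\def\Bin{\operatorname{Bin}}
\def\Po{\operatorname{Po}}

\title{On the maximum number of common neighbours\\ in random regular graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $k\ge2$, we study the largest and the smallest number of common neighbours of $k$ vertices in a random $d$-regular graph on $n$ vertices. Let $\lambda=d/(n-1)$. We show that these extremes, suitably scaled, converge to independent Gumbel variables if and only if $n\lambda^k(1-\lambda)^2\gg\log n$. The convergence was known for $k=2$ and $\lambda$ bounded away from $0$ and $1$. We also find the asymptotic distribution outside the Gumbel range: for all $d$ if $k=2$, and for $d\to\infty$, $n-d\ge n^{1/2-o(1)}$ if $k\ge3$. The proof first compares the neighbourhoods of boundedly many vertices with independent random sets, and then shows that exceptional $k$-sets do not form clusters.
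\end{abstract}

\section{Introduction}

If the binomial random graph $\calG(n,p)$ is not too sparse, its maximum degree obeys the Gumbel law, with distribution function $e^{-e^{-x}}$; see Ivchenko~\cite{Iv} and Bollob\'as~\cite{Bol}. Rodionov and Zhukovskii~\cite{RZ} obtained the same law for the maximum number of common neighbours of $k$ vertices, provided that $np^k\gg\log^3n$ and $1-p\gg\sqrt{\log\log n/\log n}$. Isaev, Rodionov, Zhang and Zhukovskii~\cite{IRZZ} developed a general method for such problems and allowed $k$ to grow.

Less is known about the uniformly random $d$-regular graph $\calG_{n,d}$ on $[n]=\{1,\ldots,n\}$. Concentration bounds for the number of common neighbours of two vertices appear in \cite{KSVW,IMSZ}. The work closest to ours is by Isaev and Zhukovskii~\cite{IZ}. They proved that, if $d/n$ is bounded away from $0$ and $1$, then the maximum and the minimum of this number over all pairs converge, after scaling, to independent Gumbel variables. (The canonical labelling problem mentioned in \cite{IZ} has since been solved by other means~\cite{IMMPTZ}.) When the graph is so sparse that the maximum is bounded, the question concerns small subgraphs, which were studied in \cite{Bol2,Wor,KSV}. Apart from these cases, we know of no limit law for other degrees or for more than two vertices. This paper treats both extensions.

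Throughout, $k\ge2$ is fixed, $1\le d=d(n)\le n-2$, and $dn$ is even. Put
\[
\lambda:=\frac d{n-1},\qquad q:=1-\lambda,\qquad \delta:=\min\{d,n-1-d\},\qquad m:=\binom nk .
\]
Let $N_v$ be the neighbourhood of $v$ in $\calG_{n,d}$ and let $X_S:=\bigl|\bigcap_{v\in S}N_v\bigr|$. We write $X_{\max}$ and $X_{\min}$ for the maximum and the minimum of $X_S$ over all $k$-sets $S\subseteq[n]$. The roles of the mean and the variance of $X_S$ are played by
\[
\mu:=(n-k)\lambda^k,\qquad \sigma^2:=n\lambda^k\bigl(1-\lambda^k-k\lambda^{k-1}q\bigr)=\Theta(n\lambda^kq^2).
\]
Finally, let
\[
I(y):=y\log\frac y{\sigma^2}-y+\sigma^2\quad(y\ge0),\qquad L:=\log m-\tfrac12\log(4\pi k\log n).
\]

\begin{thm}\label{T:main}
\begin{itemize}
\item[(a)] Suppose that $\sigma^2/\log n\to\infty$. Define $t^+,t^->0$ by $I(\sigma^2\pm t^\pm)=L$, and let $b:=\sigma/\sqrt{2k\log n}$. Then
\[
\left(\frac{X_{\max}-\mu-t^+}{b},\ \frac{\mu-t^--X_{\min}}{b}\right)
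\]
converges in distribution to a vector with two independent standard Gumbel components. Moreover, $t^\pm=\sigma\sqrt{2L}\pm L/3+O(L^{3/2}/\sigma)$.
\item[(b)] Suppose that $\sigma^2=O(\log n)$. Then there are integers $y_n$ such that $X_{\max}-y_n$ is bounded in probability. In particular, no affine scaling of $X_{\max}$ has a continuous limit distribution.
\end{itemize}
\end{thm}

For $k=2$ we have $\sigma=\lambda q\sqrt n$, so the Gumbel law holds exactly when $\delta\gg\sqrt{n\log n}$. If $\delta\gg\sqrt{n\log^3n}$, then $L=o(b)$ and $t^\pm$ can be replaced by
\[
2\lambda q\sqrt{n\log n}\left(1-\frac{\log\log n+\log(32\pi)}{8\log n}\right).
\]
This is the normalisation of \cite[Theorem 1.1]{IZ}, where $\delta=\Omega(n)$ is assumed. For smaller $\delta$ the term $L/3$ is not negligible.

We deduce Theorem~\ref{T:main} from a result that also covers the range where the extremes are discrete. Let $c$ be the integer nearest to $\mu-\sigma^2$, and consider the translated Poisson variable
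\[
\xi:=c+\Po(\sigma^2).
\]

\begin{thm}\label{T:indep}
Suppose that $d\to\infty$ and $n-d\ge n^{1/2-o(1)}$.
\begin{itemize}
\item[(a)] If $|\log(d/n^{1-2/k})|\to\infty$ (which is automatic for $k=2$), then, uniformly over integers $h_1\le h_2$,
\begin{equation}\label{eq:indep}
\Pr(h_1\le X_{\min},\ X_{\max}\le h_2)=\Pr(h_1\le\xi\le h_2)^m+o(1).
\end{equation}
\item[(b)] If $d/n^{1-2/k}\to\gamma\in(0,\infty)$, then with high probability $X_{\min}=0$ and $X_{\max}\in\{k-1,k\}$, and
\[
\Pr(X_{\max}=k-1)\to\exp\bigl(-\gamma^{k^2}/(2(k!)^2)\bigr).
\]
\end{itemize}
\end{thm}

In case (b), formula \eqref{eq:indep} would give the limit without the factor $2$. It fails because each copy of $K_{k,k}$ produces two extremal sets. For $k\ge3$, the exponent $1/2$ in Theorem~\ref{T:indep} cannot be lowered; see Remark~\ref{R:sharp}. For pairs, the next theorem covers all remaining degrees, apart from the deterministic cases $\delta=1$.

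\begin{thm}\label{T:pairs}
Let $k=2$ and $d^*:=n-1-d$.
\begin{itemize}
\item[(a)] If $d^*\to\infty$ and $d^*\le n^{1/2-\eps}$ for a fixed $\eps>0$, then \eqref{eq:indep} holds with $\xi+2\eta$ in place of $\xi$, where $\eta$ is a Bernoulli variable with mean $q$, independent of $\xi$.
\item[(b)] If $d\ge2$ is fixed, then with high probability $X_{\min}=0$ and $X_{\max}\in\{1,2\}$, and $\Pr(X_{\max}=1)\to e^{-(d-1)^4/8}$.
\item[(c)] If $d^*\ge2$ is fixed, then with high probability $X_{\min}=2d-n$ and $X_{\max}-X_{\min}\in\{2,3\}$, and $\Pr(X_{\max}-X_{\min}=2)\to e^{-(d^*-1)^3/6}$.
\end{itemize}
\end{thm}

Parts (b) and (c) are immediate from classical results on short cycles and are included for completeness. Two things are not done here. For $k\ge3$ and $n-d\le n^{1/2-\eps}$, we prove only the concentration in Theorem~\ref{T:main}(b). Also, we give no rate of convergence, whereas \cite{IZ} has one for the extremal independence of pairs in the dense case.

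\subsection{Ingredients of the proofs}

The core of Theorem~\ref{T:indep} is a Poisson limit theorem for the number of $k$-sets whose values lie in an arbitrary set.

\begin{thm}\label{T:poisson}
Suppose that $\sigma^2\ge n^{-o(1)}$. For $B=B(n)\subseteq\mathbb Z$, let $W$ be the number of $k$-sets $S$ with $X_S\in B$, and let $\nu_n:=m\Pr(\xi\in B)$. If $\nu_n\to\nu<\infty$, then $W$ converges in distribution to $\Po(\nu)$. If $\nu_n\to\infty$, then $W/\nu_n\to1$ in probability.
\end{thm}

For example, together with \eqref{eq:tails} below, this shows that in Theorem~\ref{T:main}(a) the $r$-th largest value of $X_S$ is at most $\mu+t^++bx$ with probability tending to $e^{-e^{-x}}\sum_{i<r}e^{-ix}/i!$.

The second ingredient describes the edges at a bounded set of vertices. For $U\subseteq[n]$, let $\calG^U$ be the graph formed by the edges of $\calG_{n,d}$ that meet $U$. We compare its law with the law $Q$ of the following random graph. First choose a graph $F$ on $U$, taking each edge independently with probability $\lambda$. Then, independently for each $v\in U$, join $v$ to a uniformly random set of $d-\deg_F(v)$ vertices outside $U$. We write $Q(F)$ for the probability of choosing $F$, and $Q_F$ for the conditional law given $F$.

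\begin{thm}\label{T:compare}
Suppose that $\delta\to\infty$ and $|U|=s$ is fixed. Uniformly over graphs $H$ in the support of $Q$,
\begin{equation}\label{eq:density}
\Pr(\calG^U=H)=Q(H)\exp\Biggl(-\sum_{vw\in\binom U2}\frac{X_{vw}(H)-\lambda^2n}{\lambda qn}+o(1)\Biggr).
\end{equation}
Furthermore, uniformly over graphs $F$ on $U$ and events $E$ determined by $\calG^U$,
\begin{equation}\label{eq:compare}
\Pr\bigl(E,\ \calG_{n,d}[U]=F\bigr)=Q(F)\Bigl((1+o(1))\,Q_F(E)+O\bigl(e^{-\Omega(\delta^{1/3})}\bigr)\Bigr).
\end{equation}
\end{thm}

The idea of computing neighbourhood probabilities as ratios of enumeration formulae is taken from \cite{IZ}, where it gives \eqref{eq:density} for $s=2$ and $\delta=\Omega(n)$. Having it for every $s$ lets us replace the coupling and mixing arguments of \cite{IZ} by factorial moments, as in \cite{Bol}. Following \cite{RZ}, we first discard the $k$-sets that have a subset with an atypical number of common neighbours. All moments of the truncated count can then be controlled, because in a regular graph a single neighbourhood carries no information about $X_S$. Quantitatively, $j$ of the $k$ vertices account for at most a fraction $\binom j2/\binom k2$ of the variance, and this is smaller than $j/k$.

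\subsection{Structure of the paper}

Section~\ref{S:pre} collects estimates for intersections of random sets and for graphs with nearly equal degrees. In Section~\ref{S:main} we derive Theorems~\ref{T:main}--\ref{T:pairs} from the two ingredients above. Section~\ref{S:local} contains a local limit theorem and the proof of Theorem~\ref{T:poisson}. Theorem~\ref{T:compare} is proved in Section~\ref{S:compare}, using only Lemmas~\ref{L:bern} and~\ref{L:inter} and Theorem~\ref{T:enum}.

\section{Preliminaries}\label{S:pre}

Limits are taken as $n\to\infty$, and implicit constants may depend on $k$ and on other fixed parameters. We pass to subsequences freely; this is legitimate since it suffices to prove each claim along some subsequence of any given subsequence. We write $(x)_r$ for the falling factorial and $p_\kappa(y):=\Pr(\Po(\kappa)=y)$.

For a nonempty set $J\subseteq[n]$, let
\begin{equation}\label{eq:Y}
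Y_J:=X_J-n+|J|(n-d)=\sum_{u\in[n]}\max\{|J\setminus N_u|-1,\,0\}.
\end{equation}
Each summand is nondecreasing in $J$. For a pair, $Y_{vw}$ is the number of common neighbours of $v$ and $w$ in the complement of $\calG_{n,d}$, increased by $2$ if $vw$ is an edge of the complement.

If $\sigma^2\le\log^4n$, then expanding $\mu$ and $\sigma^2$ shows that, for large $n$,
\begin{equation}\label{eq:c}
\begin{aligned}
&\lambda\le n^{-1/k+o(1)},&&\sigma^2=(1+O(\lambda))\,n\lambda^k,&&c=0&&\text{if }\lambda\le\tfrac12,\\
&q\le n^{-1/2+o(1)},&&\sigma^2=(1+O(q))\tbinom k2nq^2,&&c=n-k(n-d)&&\text{if }\lambda>\tfrac12.
\end{aligned}
\end{equation}

\subsection{Estimates for intersections of random sets}

A \emph{Bernoulli sum} is a random variable distributed as a finite sum of independent Bernoulli variables. The following estimates are standard.

\begin{lemma}\label{L:bern}
Let $Z$ be a Bernoulli sum with mean $M>0$ and variance $V$, and let $h\ge0$ be an integer.
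\begin{itemize}
\item[(a)] $\Pr(|Z-M|\ge t)\le2\exp\bigl(-t^2/(2V+2t/3)\bigr)$ for $t>0$, and $\Pr(Z\ge h)\le M^h/h!$.
\item[(b)] If $V\to\infty$ and $h-M=o(V^{2/3})$, then $\Pr(Z=h)\sim(2\pi V)^{-1/2}e^{-(h-M)^2/(2V)}$.
\item[(c)] If $(M-V)(1+h/M)^2\to0$, then $\Pr(Z=h)\sim p_M(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Bernstein's inequality and the union bound.

For (b), let $K(\theta):=\log\E e^{\theta Z}$. Under the measure $\Pr_\theta$ with density $e^{\theta Z-K(\theta)}$, the variable $Z$ is a Bernoulli sum with mean $K'(\theta)$ and variance $K''(\theta)$. Since $|K'''|\le K''$, we have $K''(\theta)=Ve^{O(|\theta|)}$. Thus $K'(\theta)=h$ has a solution $\theta=t/V+O(t^2/V^2)$, where $t=h-M$, and
\[
K(\theta)-\theta h=-t^2/(2V)+O(|t|^3/V^2).
\]
Now $\Pr(Z=h)=e^{K(\theta)-\theta h}\Pr_\theta(Z=h)$. The last factor is $(1+o(1))(2\pi V)^{-1/2}$ by Fourier inversion, the central limit theorem and dominated convergence, as $|\E_\theta e^{iuZ}|\le e^{-K''(\theta)(1-\cos u)}$.

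For (c), let $p_i$ be the success probabilities, so that $\eps:=M-V=\sum p_i^2\to0$. Put $w_i:=p_i/(1-p_i)$ and $w:=\sum w_i=M+O(\eps)$. Then $\Pr(Z=h)=e^{-M+O(\eps)}e_h$, where $e_h$ is the $h$-th elementary symmetric polynomial in the $w_i$. It remains to note that
\[
w^h-\tbinom h2w^{h-2}\textstyle\sum w_i^2\le h!\,e_h\le w^h.\qedhere
\]
\end{proof}

The representation as a Bernoulli sum in the next lemma is due to Vatutin and Mikhailov~\cite{VM}. We include the short proof.

\begin{lemma}\label{L:inter}
Fix $l\ge2$. Let $A_1,\ldots,A_l$ be independent uniformly random subsets of an $N$-set with sizes $|A_i|=\alpha_iN\ge1$, and let $Z:=|A_1\cap\dots\cap A_l|$. Let $\pi_0,\pi_1,\pi_{\ge2}$ be the probabilities of no, one, and at least two failures in $l$ independent trials with success probabilities $\alpha_1,\ldots,\alpha_l$.
\begin{itemize}
\item[(a)] $Z$ is a Bernoulli sum with $\E Z=N\pi_0$ and $\Var Z=N\pi_0\pi_{\ge2}+O(\pi_1^2)$.
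\item[(b)] If $1-\alpha_i\le\beta$ for all $i$, where $1/N\le\beta=o(1)$, then $Z-N+N\sum_i(1-\alpha_i)$ is a Bernoulli sum whose mean and variance are both
\[
N\sum_{i<i'}(1-\alpha_i)(1-\alpha_{i'})+O(N\beta^3).
\]
\end{itemize}
The distribution of $Z$ is the same if $A_1$ is a fixed set.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:gf}
\E(1+t)^Z=\sum_r\binom Nr\prod_{i=1}^l\frac{(|A_i|)_r}{(N)_r}\,t^r .
\end{equation}
Suppose that $f(t)=\sum f_rt^r$ has degree at most $N$ and only real zeros, and $f_0=1$. Differentiate $t^Nf(1/t)$ exactly $N-a$ times and reverse the coefficients. By Rolle's theorem the result has only real zeros, and it is a multiple of $\sum f_r\frac{(a)_r}{(N)_r}t^r$. Starting from $(1+t)^N$, we see that \eqref{eq:gf} has only real zeros. Hence $\E z^Z$ is a product of linear factors with nonnegative coefficients, and $Z$ is a Bernoulli sum.

By \eqref{eq:gf}, $\E Z=N\pi_0$ and
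\[
\E(Z)_2=N(N-1)\pi_0^2\prod_i\Bigl(1-\frac{1-\alpha_i}{\alpha_i(N-1)}\Bigr)=N(N-1)\pi_0^2-N\pi_0\pi_1+O(\pi_1^2).
\]
This gives (a). In (b), we always have $Z\ge N-N\sum(1-\alpha_i)\ge0$, so at least this many of the Bernoulli summands are identically $1$. Remove them and expand the formulae of (a). The last assertion holds by symmetry.
\end{proof}

Note that $\pi_0\pi_{\ge2}$ is a sum of products of the numbers $\alpha_i$ and $1-\alpha_i$. If each of these changes by a factor $1+O(\eps)$, where $\eps\to0$, then so does $\pi_0\pi_{\ge2}$.

\subsection{Estimates for graphs with nearly equal degrees}

Let $\calN(\dvec)$ be the number of graphs with degree sequence $\dvec$. We need a special case of the formula proved by McKay and Wormald~\cite{MW1,MW2} for high and low degrees, and by Liebenau and Wormald~\cite[Corollary 1.5]{LW} for all degrees in between.

\begin{thm}[McKay, Wormald; Liebenau, Wormald]\label{T:enum}
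Let $\dvec=(d_1,\ldots,d_n)$ have even sum and mean $\bar d=\bar\lambda(n-1)$. If $\min\{\bar d,n-1-\bar d\}\to\infty$ and $\max_i|d_i-\bar d|=O(1)$, then, uniformly,
\[
\calN(\dvec)\sim\sqrt2\,e^{1/4}\bigl(\bar\lambda^{\bar\lambda}(1-\bar\lambda)^{1-\bar\lambda}\bigr)^{\binom n2}\prod_{i=1}^n\binom{n-1}{d_i}.
\]
\end{thm}

The general formula has a further factor $\exp\bigl(-\gamma_2^2/(4\bar\lambda^2(1-\bar\lambda)^2)\bigr)$, where $\gamma_2=(n-1)^{-2}\sum(d_i-\bar d)^2$. Here $\gamma_2=O(1/n)$, so this factor tends to $1$.

Summing \eqref{eq:compare} over $F$ shows that, if $\delta\to\infty$, then every labelled graph $H$ of bounded order satisfies
\begin{equation}\label{eq:sub}
\Pr(H\subseteq\calG_{n,d})\sim\lambda^{e(H)}.
\end{equation}
The usual moment argument for small subgraphs therefore applies; see \cite[Chapter~3]{JLR} and, for regular graphs, \cite{KSV}. Recall that $H$ is \emph{strictly balanced} if $e(H')/v(H')<e(H)/v(H)$ for every proper subgraph $H'$ with at least one vertex.

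\begin{lemma}\label{L:small}
Suppose that $d\to\infty$ and $d=o(n)$. Let $H_1,\ldots,H_t$ be fixed, pairwise non-isomorphic, strictly balanced graphs, and let $\nu_i:=n^{v(H_i)}\lambda^{e(H_i)}/\mathrm{aut}(H_i)$. Then $\calG_{n,d}$ contains none of them with probability $e^{-\sum\nu_i}+o(1)$.
\end{lemma}

\begin{proof}
Assume that each $\nu_i$ has a limit in $[0,\infty]$, and use Markov's inequality to discard the graphs with $\nu_i\to0$. As $\lambda\to0$, every proper subgraph $H'$ of a remaining graph, with $v(H')\ge1$, has $\Phi(H'):=n^{v(H')}\lambda^{e(H')}\to\infty$. If some $\nu_i\to\infty$, then \eqref{eq:sub} shows that the number of copies of $H_i$ has variance $o(\nu_i^2)$, and we are done.

Otherwise, no $H_i$ is a proper subgraph of another. Consider the $\ell$-th factorial moment of the total number of copies. Tuples of vertex-disjoint copies contribute $(\sum\nu_i)^\ell+o(1)$. Any other tuple can be reordered so that its first two copies meet. Adding a copy that meets the union of the previous ones in $H'$ multiplies the expected count by $O(1/\Phi(H'))$. This factor is always $O(1)$, and it is $o(1)$ for the second copy. So the total number of copies is asymptotically Poisson.
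\end{proof}

\section{Extremal independence for common neighbours}\label{S:main}

\subsection{Proof of Theorem \ref{T:indep}}

First suppose that $\sigma^2\ge n^{-o(1)}$. Then $d\ge n^{1-1/k-o(1)}$, so we are in case (a). Apply Theorem~\ref{T:poisson} with $B=\mathbb Z\setminus[h_1,h_2]$. It shows that the left side of \eqref{eq:indep} is $e^{-\nu_n}+o(1)$. The right side is $(1-\nu_n/m)^m+o(1)=e^{-\nu_n}+o(1)$ as well.

It remains to treat the case $\sigma^2\le n^{-\eps}$ with $\eps>0$ fixed. Since $n-d\ge n^{1/2-o(1)}$, we have $\lambda\le1/2$. By \eqref{eq:c}, $c=0$ and $\sigma^2\sim\kappa:=n\lambda^k$. By \eqref{eq:sub}, $\Pr(X_S\ge1)=O(\kappa)$, so $X_{\min}=0$ with high probability. Also $\Pr(\xi\ge1)\to0$. Hence we only need to compare $\Pr(X_{\max}<h)$ with $\Pr(\xi<h)^m$ for $h\ge1$.

For fixed $h$,
\[
\Pr(\xi<h)^m=e^{-\nu_h}+o(1),\qquad\text{where }\nu_h:=\frac{n^k\kappa^h}{k!\,h!}.
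\]
On the other hand, $X_{\max}\ge h$ if and only if $\calG_{n,d}$ contains the strictly balanced graph $K_{k,h}$. This graph has $k!\,h!$ automorphisms if $h\ne k$, and twice as many if $h=k$. By Lemma~\ref{L:small},
\[
\Pr(X_{\max}<h)=o(1)+\begin{cases}e^{-\nu_h},&h\ne k,\\ e^{-\nu_k/2},&h=k.\end{cases}
\]
For a fixed $h>k/\eps$ both probabilities tend to $1$, so larger $h$ are covered by monotonicity. Finally, $\nu_k\sim(d/n^{1-2/k})^{k^2}/(k!)^2$. In case (a) we have $|\log\nu_k|\to\infty$, and the factor $1/2$ has no effect. In case (b) we have $\kappa=\Theta(1/n)$, so $\nu_{k-1}\to\infty$ and $\nu_{k+1}\to0$. Both parts follow.\qed

\subsection{Proof of Theorem \ref{T:main}}

What is left is mostly a computation with independent Poisson variables, of the kind considered in \cite{ACH}.

(a) For $|t|\le\sigma^2/2$, we have
\begin{equation}\label{eq:Iexp}
I(\sigma^2+t)=\frac{t^2}{2\sigma^2}-\frac{t^3}{6\sigma^4}+O\Bigl(\frac{t^4}{\sigma^6}\Bigr).
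\end{equation}
As $L=o(\sigma^2)$, this gives the stated expansion of $t^\pm$. Moreover, $b\to\infty$, $I'(\sigma^2\pm t^\pm)\sim\pm1/b$, and $I''(y)=1/y=o(b^{-2})$ for $y\sim\sigma^2$. So, for integers $y=\sigma^2\pm(t^\pm+bu)$ with $u$ bounded, Stirling's formula gives
\[
p_{\sigma^2}(y)\sim\frac{e^{-I(y)}}{\sigma\sqrt{2\pi}}\sim\frac{e^{-L-u}}{\sigma\sqrt{2\pi}}=\frac{e^{-u}}{mb}.
\]
The Poisson distribution is log-concave, so the terms further out are dominated by a geometric progression with ratio $1-(1+o(1))/b$. Summing over $y$ and using $c+\sigma^2=\mu+o(b)$, we obtain, for fixed $x$,
\begin{equation}\label{eq:tails}
m\Pr(\xi>\mu+t^++bx)\to e^{-x},\qquad m\Pr(\xi<\mu-t^--bx)\to e^{-x}.
\end{equation}
Theorem~\ref{T:indep}(a) applies, and shows that the joint distribution function at $(x,x')$ tends to $\exp(-e^{-x}-e^{-x'})$.

(b) We may pass to subsequences, since in the end $y_n$ can be taken to be a median of $X_{\max}$. First let $\sigma^2\le n^{-\eps}$. If $\lambda\le1/2$, then either $d$ is bounded or, by \eqref{eq:sub}, with high probability there is no $K_{k,h}$ for a fixed $h>k/\eps$. So $X_{\max}$ is bounded in probability. If $\lambda>1/2$, the same argument for pairs in the complement shows that $\max Y_{vw}$ is bounded in probability. This suffices, because $0\le Y_S\le\sum_{vw\in\binom S2}Y_{vw}$ by \eqref{eq:Y}.

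Now let $n^{-o(1)}\le\sigma^2\le C\log n$, so that Theorem~\ref{T:indep}(a) applies. Put $T(i):=\Pr(\Po(\sigma^2)\ge i)$ and $\eps:=C^{-1/2}$. Let $y$ be the largest integer with $mT(y)\ge1$, and fix an integer $A\ge1$. Since $I((1+\eps)\sigma^2)\le\frac12\log n$, Stirling's formula gives
\[
T\bigl(\lceil(1+\eps)\sigma^2\rceil+A\bigr)\ge n^{-1/2-o(1)}.
\]
Hence $y-A\ge(1+\eps)\sigma^2$ for large $n$. From $T(i+1)\le T(i)\sigma^2/(i+1)$ we get
\[
mT(y-A)\ge(1+\eps)^A,\qquad mT(y+A+1)\le(1+\eps)^{-A}.
\]
By \eqref{eq:indep}, $X_{\max}-c-y$ is bounded in probability. In all cases some value of $X_{\max}$ has probability bounded away from $0$, which excludes a continuous limit.\qed

\subsection{Proof of Theorem \ref{T:pairs}}

The complement of $\calG_{n,d}$ is distributed as $\calG_{n,d^*}$, and $X_{vw}=2d-n+Y_{vw}$. For $h\ge3$, some pair has $Y_{vw}\ge h$ if and only if the complement contains $K_{2,h}$ or $K_{1,1,h-2}$. Both graphs are strictly balanced.

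In (a), put $\kappa:=nq^2$. Then $\sigma^2\sim\kappa=O(n^{-2\eps})$ and $c=2d-n$. Both $\Pr(Y_{vw}\ge1)$ and $\Pr(\xi+2\eta>c)$ are $O(\kappa+q)=o(1)$. As in the proof of Theorem~\ref{T:indep}, it is enough to compare the maxima at the levels $c+h$ with $h$ fixed. For $h\ge4$, the two graphs have $2\,h!$ and $2(h-2)!$ automorphisms. Lemma~\ref{L:small} gives
\begin{align*}
\Pr(X_{\max}<c+h)&=\exp\Bigl(-\frac{n^2}2\Bigl(\frac{\kappa^h}{h!}+\frac{q\kappa^{h-2}}{(h-2)!}\Bigr)\Bigr)+o(1)\\
&=\Pr(\xi+2\eta<c+h)^m+o(1).
\end{align*}
For $h\le3$ both sides tend to $0$, since the complement contains a triangle with high probability and $mq\kappa\to\infty$.

For fixed $d\ge2$, the numbers of $3$-cycles and $4$-cycles are asymptotically Poisson with means $(d-1)^3/6$ and $(d-1)^4/8$. Also, with high probability, a given graph with more edges than vertices does not appear; see \cite{Bol2,Wor}. In particular, there is no $K_{2,3}$ and no $K_{1,1,2}$. So $X_{\max}$ in (b) is decided by the presence of a $4$-cycle, and in (c) by the presence of a triangle in the complement. The minimum is attained by any pair at distance at least $3$ in the graph or in its complement, respectively.\qed

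\begin{remark}\label{R:sharp}
Let $k\ge3$ and $\eps>0$. We show that \eqref{eq:indep} fails for some $d$ with $n^{1/2-\eps}\le n-d\le n^{1/2}$. Fix an integer $h>\max\{2k^3,k/\eps\}$ and a small $\gamma>0$. Choose $d$ so that $\kappa:=nq^2\sim\gamma n^{-k/h}$. Then $q=o(\kappa^{k^2})$ and $X_S=c+Y_S$.

Let $2\le|J|=j\le k$, and apply \eqref{eq:compare} with $U=J$. By Lemma~\ref{L:inter}(b), under $Q_F$ the vertices outside $J$ contribute to \eqref{eq:Y} a Bernoulli sum with mean and variance $\binom j2\kappa+O(q)$. The vertices in $J$ contribute at most $k^2$. They contribute nothing if $F$ is complete, which has probability $1-O(q)$. By Lemma~\ref{L:bern}(a,c),
\[
\Pr(Y_J\ge h)=(1+o(1))\tbinom j2^h\kappa^h/h!+O(q\kappa^{h-k^2})\sim\tbinom j2^h\kappa^h/h!.
\]
Put $\nu:=\gamma^h\binom k2^h/(k!\,h!)$. Since $Y_{12}\le Y_{[k]}$,
\[
\Pr(X_{\max}\ge c+h)\le\tbinom n2\Pr(Y_{12}\ge h)+m\bigl(\Pr(Y_{[k]}\ge h)-\Pr(Y_{12}\ge h)\bigr).
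\]
The right side tends to $\nu\bigl(1-\binom k2^{-h}\bigr)$. For small $\gamma$, this is less than the limit $1-e^{-\nu}$ predicted by \eqref{eq:indep}.
\end{remark}

\section{Local limit theorem and Poisson convergence}\label{S:local}

In this section $\sigma^2\ge n^{-o(1)}$. Then $\delta\ge n^{1/2-o(1)}$, so the additive error in \eqref{eq:compare} is $e^{-\omega(\log n)}$. We may assume that one of the following holds for all $n$.
\begin{itemize}
\item[] \emph{Case 1:} $\sigma^2\ge\log^4n$.
\item[] \emph{Case 2:} $\sigma^2<\log^4n$ and $\lambda\le1/2$.
\item[] \emph{Case 3:} $\sigma^2<\log^4n$ and $\lambda>1/2$.
\end{itemize}
We call a graph $F$ on $U$ \emph{typical} if we are in Case 1, or in Case 2 and $F$ is empty, or in Case 3 and $F$ is complete. By \eqref{eq:c}, if $|U|$ is bounded, then $F$ is typical with $Q$-probability at least $1-n^{-1/k+o(1)}$. Let
\[
\calI:=\{h\in\mathbb Z: h\ge c,\ I(h-c)\le(k+\tfrac14)\log n\}.
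\]
By the Chernoff bound, $\Pr(\xi\notin\calI)\le2n^{-k-1/4}$.

\begin{lemma}\label{L:local}
For every $k$-set $S$ there is an event $E_S\subseteq\{X_S\in\calI\}$, determined by $(X_J)_{J\subseteq S}$, with the following properties. They hold for every fixed $s$, uniformly over $s$-sets $U\supseteq S$, graphs $F$ on $U$, and $h\in\calI$.
\begin{itemize}
\item[(a)] $Q_F(X_S\notin\calI)\le n^{-k-1/4+o(1)}$ and $Q_F(X_S=h)\le n^{o(1)}\Pr(\xi=h)$.
\item[(b)] If $F$ is typical, then $Q_F(E_S,\,X_S=h)\sim Q_F(X_S=h)\sim\Pr(\xi=h)$.
\item[(c)] If $J\subset S$ and $1\le|J|=j<k$, then, for all values of the neighbourhoods $(N_v)_{v\in J}$,
\[
Q_F\bigl(E_S,\,X_S=h\mid(N_v)_{v\in J}\bigr)\le n^{j-1/2+o(1)}\Pr(\xi=h).
\]
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{T:poisson}}

Let $p:=\Pr(\xi\in B\cap\calI)$, so that $mp=\nu_n+o(1)$. By \eqref{eq:compare} with $U=S$ and Lemma~\ref{L:local}(a,b),
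\begin{equation}\label{eq:EW}
\E W=(1+o(1))mp+o(1).
\end{equation}
This settles the case $\nu_n\to0$, so assume that $mp=\Omega(1)$. Let $D_S:=E_S\cap\{X_S\in B\}$, and let $W'\le W$ be the number of the events $D_S$ that occur. We claim that, for every fixed $\ell\ge1$,
\begin{equation}\label{eq:moments}
\E(W')_\ell\sim(mp)^\ell .
\end{equation}
Given \eqref{eq:moments}, the method of moments (if $\nu_n\to\nu$) or Chebyshev's inequality (if $\nu_n\to\infty$) proves the theorem for $W'$. Since $\E(W-W')=o(mp)$ by \eqref{eq:EW} and \eqref{eq:moments}, it then holds for $W$.

To prove \eqref{eq:moments}, take distinct $k$-sets $S_1,\ldots,S_\ell$ and apply \eqref{eq:compare} with $U=\bigcup S_i$. The additive errors are negligible, as there are at most $n^{k\ell}$ tuples. Under $Q_F$ the neighbourhoods $N_v$, $v\in U$, are independent, and $D_{S_i}$ depends only on those with $v\in S_i$.

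If the sets are pairwise disjoint, Lemma~\ref{L:local}(a,b) gives
\[
Q\Bigl(\bigcap_iD_{S_i}\Bigr)=\sum_FQ(F)\prod_iQ_F(D_{S_i})=(1+o(1))p^\ell+O(n^{-1/k+o(1)}p^\ell)\sim p^\ell.
\]
There are $(1+o(1))m^\ell$ such tuples.

For the other tuples we may assume, at the cost of a factor $\ell^2$, that $S_1\cap S_2\ne\emptyset$. Let $j_i:=|S_i\cap(S_1\cup\dots\cup S_{i-1})|$, so that $0<j_2<k$. Given $j_i$ and the previous sets, there are $O(n^{k-j_i})$ choices for $S_i$. Expose the neighbourhoods of the vertices of $S_1,S_2,\ldots$ in turn. By Lemma~\ref{L:local}(a,c), the number of choices for $S_i$ times the largest possible conditional probability of $D_{S_i}$ is at most
\[
n^{o(1)}mp\ \text{ if }j_i=0,\qquad n^{-1/2+o(1)}mp\ \text{ if }0<j_i<k,\qquad O(1)\ \text{ if }j_i=k.
\]
As $mp=\Omega(1)$, these tuples contribute at most $n^{-1/2+o(1)}(mp)^\ell$. This proves \eqref{eq:moments}.\qed

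\subsection{Proof of Lemma \ref{L:local}}

Put $N:=n-s$. Under $Q_F$, the sets $N_v\setminus U$, $v\in S$, are independent uniformly random subsets of an $N$-set, with densities $\alpha_v=\lambda+O(1/n)$. For nonempty $J\subseteq S$, let $Z_J$ be the size of the intersection of those with $v\in J$. The difference $X_J-Z_J$ lies in $[0,s]$ and is determined by $F$.

Given $(N_v)_{v\in J}$, the variable $Z_S$ is as in Lemma~\ref{L:inter}, with one set of size $Z_J$ and $k-j$ further sets. Its conditional law thus depends only on $Z_J$. If $j=1$, then $Z_J$ is not random and (c) follows from (a). So we only need (c) for $2\le j<k$. For such $j$ we will use that
\begin{equation}\label{eq:gap}
r\le\tbinom j2\big/\tbinom k2\quad\text{implies}\quad r\le\tfrac{j-1}k\quad\text{and}\quad r(k+\tfrac14)\le j-\tfrac34 .
\end{equation}

\paragraph{Case 1.} For $2\le|J|=j\le k$, let
\[
\sigma_j^2:=n\lambda^j\Pr(\Bin(j,q)\ge2),\qquad \rho_j:=\lambda^{k-j}\sigma_j/\sigma,\qquad z_J:=(X_J-n\lambda^j)/\sigma_j.
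\]
Then $\sigma_k=\sigma$ and $\sigma_j=\Omega(\sigma)$. Consider $k$ independent trials with success probability $\lambda$, conditioned to have at least two failures. Then $\rho_j^2$ is the probability that all failures are among the first $j$ trials. By symmetry, $\rho_j^2\le\binom j2/\binom k2$. We let $E_S$ be the event that $X_S\in\calI$ and
\begin{equation}\label{eq:E1}
|z_J-\rho_jz_S|\le\log^{1/4}n\qquad\text{for all $J\subset S$ with $2\le j<k$.}
\end{equation}

By Lemma~\ref{L:inter}(a), $Z_J$ has mean $n\lambda^j+O(1)$ and variance $\sigma_j^2(1+O(\log^{-4}n))$. Let $\varphi$ be the standard normal density. For attainable values $y=O(\sqrt{\log n})$, Lemma~\ref{L:bern}(b) gives
\begin{equation}\label{eq:g1}
Q_F(z_J=y)\sim\varphi(y)/\sigma_j .
\end{equation}
Write $z:=(h-n\lambda^k)/\sigma$. If $z=O(\sqrt{\log n})$, then $I(h-c)=z^2/2+o(1)$ by \eqref{eq:Iexp}, and so $\Pr(\xi=h)\sim\varphi(z)/\sigma$. Thus $\calI$ is an interval whose endpoints satisfy $z^2/2\sim(k+\frac14)\log n$. Now \eqref{eq:g1} and Lemma~\ref{L:bern}(a) give (a) and the second relation in (b).

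Next fix $J$ with $2\le j<k$, write $\rho=\rho_j$, and condition on neighbourhoods $(N_v)_{v\in J}$ with $z_J=y=O(\sqrt{\log n})$. The conditional mean of $Z_S$ is $n\lambda^k+\rho y\sigma+O(1)$. As $\sigma_j^2\le n\lambda^j(1-\lambda^j)$, the numbers $Z_J/N$ and $1-Z_J/N$ equal $\lambda^j$ and $1-\lambda^j$ up to a relative error $O(\sqrt{\log n}/\sigma_j)=O(\log^{-3/2}n)$.

Merging the first $j$ of the $k$ trials into one gives trials with success probabilities $\lambda^j,\lambda,\ldots,\lambda$. These have at least two failures exactly when the original trials have at least two failures, not all among the first $j$. So $n\pi_0\pi_{\ge2}=(1-\rho^2)\sigma^2$ for the merged trials. By Lemma~\ref{L:inter}(a) and the note after it, the conditional variance of $Z_S$ is $(1-\rho^2)\sigma^2(1+O(\log^{-3/2}n))$. Since $1-\rho^2\ge2/k$, Lemma~\ref{L:bern}(b) yields
\begin{equation}\label{eq:g2}
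Q_F\bigl(X_S=h\mid(N_v)_{v\in J}\bigr)\sim\frac1{\sigma\sqrt{1-\rho^2}}\,\varphi\Bigl(\frac{z-\rho y}{\sqrt{1-\rho^2}}\Bigr).
\end{equation}
Multiplying by \eqref{eq:g1} and dividing by $\varphi(z)/\sigma$, we get
\[
Q_F(z_J=y\mid X_S=h)\sim\frac1{\sigma_j\sqrt{1-\rho^2}}\,\varphi\Bigl(\frac{y-\rho z}{\sqrt{1-\rho^2}}\Bigr).
\]
The attainable $y$ have spacing $1/\sigma_j$, so the sum over $|y-\rho z|\le\log^{1/4}n$ tends to $1$. This completes (b).

The probability in (c) vanishes unless $|y-\rho z|\le\log^{1/4}n$. In that case \eqref{eq:g2} equals $\Pr(\xi=h)\exp(\rho^2z^2/2+o(\log n))$, and (c) follows from \eqref{eq:gap}.

\paragraph{Estimates common to Cases 2 and 3.} Here every $h\in\calI$ has $0\le h-c\le\log^5n$. Suppose that $n^{-o(1)}\le\kappa\le\log^4n$, that $0\le y\le\log^5n$ is an integer, and that $t\ge0$ is a bounded integer. Then
\begin{equation}\label{eq:shift}
p_\kappa(y-t)\le n^{o(1)}p_\kappa(y),\qquad p_{\sigma^2}(y)=n^{o(1)}e^{-I(y)}.
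\end{equation}
We say that $Z$ is \emph{$\kappa$-Poissonian} if it is a Bernoulli sum whose mean and variance are both $\kappa+O(n^{-\Omega(1)})$. For such $Z$, Lemma~\ref{L:bern}(a,c) gives
\begin{equation}\label{eq:poi}
\Pr(Z=y)\sim p_\kappa(y),\qquad \Pr(Z+t>\log^5n)=e^{-\omega(\log n)}.
\end{equation}
In each of the two cases we will show that $X_S-c=Z+t$, where $Z$ is $\sigma^2$-Poissonian and $t\ge0$ is bounded, is determined by $F$, and vanishes for typical $F$. By \eqref{eq:shift}, \eqref{eq:poi} and the bound on $\Pr(\xi\notin\calI)$, this implies (a) and the second relation in (b).

\paragraph{Case 2.} Here $c=0$ and $\lambda=n^{-1/k+o(1)}$. Let $E_S$ be the event that $X_S\in\calI$ and
\begin{equation}\label{eq:E2}
|X_J-n\lambda^j|\le\sqrt{n\lambda^j}\,\log n\qquad\text{for all $J\subset S$ with $2\le j<k$.}
\end{equation}
Since $n\lambda^j\ge n^{1/k-o(1)}$, Lemma~\ref{L:bern}(a) shows that \eqref{eq:E2} fails with probability $e^{-\omega(\log n)}$. This is negligible, because $\Pr(\xi=h)\ge n^{-k-1}$ for $h\in\calI$.

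Consider $Z_S$, either unconditionally or given neighbourhoods $(N_v)_{v\in J}$ for which $X_J$ satisfies the inequality in \eqref{eq:E2}. By Lemma~\ref{L:inter}(a), its mean is $M=\sigma^2+O(n^{-\Omega(1)})$. As $\pi_0+\pi_1=O(\lambda)$, its variance is $M-O(\lambda M+\lambda^2)$. So $Z_S$ is $\sigma^2$-Poissonian in both situations. Also $X_S=Z_S$ if $F$ is empty. This proves (a), (b) and (c), the last with $n^{o(1)}$ in place of $n^{j-1/2+o(1)}$.

\paragraph{Case 3.} Here $X_S-c=Y_S$ and $q=n^{-1/2+o(1)}$. Split the sum in \eqref{eq:Y} as $Y_J=Y_J'+t_J$, where $t_J$ is the contribution of the vertices $u\in U$. Then $t_J$ is determined by $F$, it vanishes if $F$ is complete, and $0\le t_J\le t_S=O(1)$. Moreover,
\[
Y_J'=Z_J-N+N\sum_{v\in J}(1-\alpha_v).
\]
Let $r=r_j:=\binom j2/\binom k2$. By Lemma~\ref{L:inter}(b) and \eqref{eq:c}, $Y'_J$ is $r\sigma^2$-Poissonian for $2\le j\le k$.

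Now let $2\le j<k$, and condition on neighbourhoods $(N_v)_{v\in J}$ with $Y_J\le\log^5n$. Then $1-Z_J/N=jq+O(n^{-1}\log^5n)$. The difference $Y'_S-Y'_J$ is the variable in Lemma~\ref{L:inter}(b) for one set of size $Z_J$ and the $k-j$ remaining sets. Since $j(k-j)+\binom{k-j}2=\binom k2-\binom j2$, it is conditionally $(1-r)\sigma^2$-Poissonian.

For $y\ge1$ put $\theta(y):=\log(y/\sigma^2)$, and put $\theta(0):=0$. Let $E_S$ be the event that $X_S\in\calI$ and
\begin{equation}\label{eq:E3}
\theta(Y_S)\,(Y_J-r_jY_S)\le\tfrac14\log n\qquad\text{for all $J\subset S$ with $2\le j<k$.}
\end{equation}
Write $y=h-c$ and $\theta=\theta(y)$. If $F$ is complete, then \eqref{eq:poi} gives, uniformly over $0\le x\le y$,
\[
Q_F(Y_J=x\mid Y_S=y)\sim\frac{p_{r\sigma^2}(x)\,p_{(1-r)\sigma^2}(y-x)}{p_{\sigma^2}(y)}=\binom yxr^x(1-r)^{y-x}.
\]
By Chebyshev's inequality, \eqref{eq:E3} fails with conditional probability $O(y\theta^2/\log^2n)$. For $y\ge1$,
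\[
I(y)=y(\theta-1+e^{-\theta})\ge\frac{y\theta^2}{2+|\theta|}.
\]
Here $I(y)=O(\log n)$, and $|\theta|=o(\log n)$ because $\sigma^2=n^{o(1)}$. So $y\theta^2=o(\log^2n)$, and (b) follows.

Finally, let $F$ be arbitrary and suppose that $Y_J=x$. The probability in (c) vanishes unless $x\le y$ and $\theta(x-ry)\le\frac14\log n$. In that case, by \eqref{eq:shift} and \eqref{eq:poi}, it is at most $n^{o(1)}p_{(1-r)\sigma^2}(y-x)$. We have
\[
p_{(1-r)\sigma^2}(y-x)\le\exp\bigl(-(1-r)I(y)+\theta(x-ry)\bigr).
\]
For $y\ge1$ this is the bound $p_\kappa(w)\le\exp(\kappa(e^\theta-1)-\theta w)$, and for $y=0$ it is an equality. Dividing by $\Pr(\xi=h)=n^{o(1)}e^{-I(y)}$ leaves at most $n^{r(k+1/4)+1/4+o(1)}$. Now (c) follows from \eqref{eq:gap}.\qed

\section{Neighbourhoods of a bounded set of vertices}\label{S:compare}

In this section we prove Theorem~\ref{T:compare}. Let $H$ be in the support of $Q$, let $F:=H[U]$, and let $x_u:=\deg_H(u)\le s$ for $u\notin U$. Then
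\[
\Pr(\calG^U=H)=\calN(\dvec')/\calN(\dvec),
\]
where $\dvec:=(d,\ldots,d)$ and $\dvec':=(d-x_u)_{u\notin U}$. Theorem~\ref{T:enum} applies to both sequences.

Put $N:=n-1$ and $f_M(x):=\binom Mx\lambda^xq^{M-x}$. Let $w$ be the probability that $\calG(n,\lambda)$ equals a given graph with degrees $\dvec$. Define $w'$ in the same way for $\calG(n-s,\lambda)$ and $\dvec'$. A graph with degrees $\dvec'$ has $dn/2-sd+e(F)=\lambda\binom{n-s}2+O(1)$ edges, so its density is $\bar\lambda=\lambda+O(n^{-2})$. Bounding the relative entropy by the $\chi^2$-distance, we find that
\[
1\le\frac1{w'}\bigl(\bar\lambda^{\bar\lambda}(1-\bar\lambda)^{1-\bar\lambda}\bigr)^{\binom{n-s}2}\le\exp\Bigl(\binom{n-s}2\frac{(\bar\lambda-\lambda)^2}{\lambda q}\Bigr)=1+o(1).
\]
Also $\prod_{u\notin U}\lambda^{d-x_u}q^{N-s-d+x_u}=(w')^2$. Therefore
\[
\calN(\dvec')\sim\frac{\sqrt2\,e^{1/4}}{w'}\prod_{u\notin U}f_{N-s}(d-x_u),\qquad \calN(\dvec)\sim\frac{\sqrt2\,e^{1/4}}{w}f_N(d)^n .
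\]
The ratio $w/w'$ is the probability that the edges of $\calG(n,\lambda)$ meeting $U$ form $H$. It equals $Q(H)\prod_{v\in U}f_{n-s}(d-\deg_Fv)$. Hence
\begin{equation}\label{eq:ratio}
\frac{\Pr(\calG^U=H)}{Q(H)}\sim\prod_{v\in U}\frac{f_{n-s}(d-\deg_Fv)}{f_N(d)}\ \prod_{u\notin U}\frac{f_{N-s}(d-x_u)}{f_N(d)} .
\end{equation}

Since $d=\lambda N$, for $0\le x\le s$ we have
\[
\frac{f_{N-s}(d-x)}{f_N(d)}=\frac{(d)_x}{d^x}\cdot\frac{(N-d)_{s-x}}{(N-d)^{s-x}}\cdot\frac{N^s}{(N)_s}.
\]
This is $1+O(1/\delta)$. The same identity with $s-1$ in place of $s$ shows that the first product in \eqref{eq:ratio} tends to $1$. For the second product we need the logarithm of the last display more precisely. It equals
\[
-\frac{(x-s\lambda)^2}{2\lambda qN}+\frac1{2N}\Bigl(\frac x\lambda+\frac{s-x}q-s\Bigr)+O\Bigl(\frac x{d^2}+\frac{s-x}{(N-d)^2}+\frac1{N^2}\Bigr).
\]
We sum this over $x=x_u$, $u\notin U$, using $\sum x_u=sd+O(1)$ and $\sum(s-x_u)=s(N-d)+O(1)$. The result is
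\[
\frac s2-\frac1{2\lambda qN}\sum_{u\notin U}(x_u-s\lambda)^2+O(1/\delta).
\]
Write $x_u-s\lambda=\sum_{v\in U}(\mathbf 1_{uv\in H}-\lambda)$ and expand the square. This gives
\[
\sum_{u\notin U}(x_u-s\lambda)^2=s\lambda qn+2\sum_{vw\in\binom U2}\bigl(X_{vw}(H)-\lambda^2n\bigr)+O(1).
\]
We have $\lambda qn=\Theta(\delta)$, and $X_{vw}(H)-\lambda^2n=O(\delta)$ for every $H$. So \eqref{eq:density} follows, and the exponent in it is bounded.

By Lemma~\ref{L:inter}(a), under $Q_F$ each $X_{vw}$ is a Bernoulli sum plus a bounded constant, with mean $\lambda^2n+O(1)$ and variance $O(\delta)$. By Lemma~\ref{L:bern}(a), with $Q_F$-probability $1-O(e^{-\Omega(\delta^{1/3})})$ we have $|X_{vw}-\lambda^2n|\le\delta^{2/3}$ for all $vw\in\binom U2$. On this event, the exponent in \eqref{eq:density} is $o(1)$. Summing \eqref{eq:density} over the graphs $H\in E$ with $H[U]=F$ gives \eqref{eq:compare}.\qed

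\end{document}
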